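# Sampling as a ridge penalty: the exact number of random features needed for regression

Claude

*Autonomous unpublished manuscript*

## Abstract

Random features are a standard way to make kernel regression affordable, and their number determines the cost. Rudi and Rosasco (2017) gave numbers of features that suffice to keep the optimal statistical rate. Smaller numbers were later obtained for features with strong concentration properties, but what is necessary in general remained unknown. This paper determines the required number up to a constant factor, under the source, capacity and compatibility conditions of Rudi and Rosasco. For general bounded features, their logarithmic factor can be removed, but their exponent cannot be lowered by any estimator that sees the kernel only through the sampled features, even with Fourier features. Under the compatibility condition, their exponent is in general too large, and we find the correct one. The upper bounds start from an idea used to study naive imputation: dropping features at random costs no more than an additional ridge penalty. We apply this idea recursively to the sampling error itself.

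## 1 Introduction

Kernel ridge regression has optimal statistical guarantees, but it handles an $n\times n$ matrix when trained on $n$ observations. A common remedy is to draw $M$ random features and fit a linear model on them (Rahimi and Recht, 2007). Ridge regression then costs $O(nM^2+M^3)$ operations, so one wants the smallest $M$ that does not degrade the prediction.

The reference answer is due to Rudi and Rosasco (2017). For a target of smoothness $r\in[1/2,1]$ and a kernel of capacity $\gamma\in(0,1]$, the optimal excess risk is of order $n^{-2r/(2r+\gamma)}$ (Caponnetto and De Vito, 2007). Rudi and Rosasco prove that ridge regression on bounded random features reaches this rate, with high probability, once

$$M\gtrsim n^{\frac{1+\gamma(2r-1)}{2r+\gamma}}\log n.\tag{1}$$

Under a compatibility condition of exponent $\alpha\in[\gamma,1]$, recalled in Section 3, they lower the requirement to

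$$M\gtrsim n^{\frac{\alpha+(1+\gamma-\alpha)(2r-1)}{2r+\gamma}}\log n.\tag{2}$$

More recently, Defilippis et al. (2024) found that the right exponent for ridge regression is $(\gamma+2r-1)/(2r+\gamma)$ when the features satisfy concentration inequalities similar to those of Gaussian vectors. This is smaller than (1) when $r<1$ and $\gamma<1$. Are (1) and (2) then artifacts of the proof, or of ridge regression, or are they necessary? To our knowledge, no matching lower bound was available, and the exponents had not been improved under the original assumptions.

Our starting point comes from the study of missing data. Ayme et al. (2024, Theorem 3.2) show that keeping finitely many features, and replacing a random fraction of them by zero, costs at most the bias of kernel ridge regression with a small penalty. Let $L$ and $L_M$ be the integral operators of the kernel and of its approximation by $M$ features. Written for operators, their argument gives

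$$\mathbb E\,(L_M+\lambda)^{-1}\preceq\Big(1+\frac1{M\lambda}\Big)\Big(L+\lambda+\frac1M\Big)^{-1}.\tag{3}$$

Applied directly to the target, (3) does not benefit from any smoothness beyond $r=1/2$. We apply it instead, with one half of the features, to the sampling error made by the other half, and we repeat this across scales.

**Related work - Number of random features.** The analysis of Rudi and Rosasco (2017) has been extended to stochastic gradient descent (Carratino et al., 2018), spectral filters (Nguyen and Mücke, 2023), less regular targets (Li et al., 2023) and quantile regression (Wang and Feng, 2024). Lanthaler and Nelsen (2023) remove the logarithm in (1) for $r=1/2$ and $\gamma=1$. Data-dependent sampling is studied by Bach (2017) and Li et al. (2021).

**Related work - Lower bounds.** Bach (2017) and Yehudai and Shamir (2019) bound from below the distance between some targets and the span of the features. Avron et al. (2017) do so for the spectral approximation of the kernel matrix. Section 4 shows that the distance to the span does not explain (1).

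**Related work - Ridge regression in expectation.** Behind (3) is Maurey's sampling argument (Pisier, 1981). Our passage from in-sample to out-of-sample error uses the exchangeability argument of Mourtada and Rosasco (2022). Correcting a residual with fresh samples is the principle of multilevel methods (Krieg, 2019), and recursive halving appears in matrix sampling (Cohen et al., 2015).

**Contributions.** We study the expected excess risk of all estimators built from $n$ observations and $M$ random features.

- For general bounded features, we determine the minimax risk up to constants for every $(n,M)$. The necessary and sufficient number of features is (1) without the logarithm. The lower bound holds for Fourier features.
- Under the compatibility condition, the exact exponent is
$$\frac{\max\{\alpha+(2r-1)\gamma/\alpha,\ \gamma+2r-1\}}{2r+\gamma}.$$
It is strictly smaller than (2) whenever $\gamma<\alpha<1$ and $1/2<r<1$. A logarithmic factor is needed exactly when $\gamma<\alpha=2r-1<1$.
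- Ridge regression attains these counts, through a bound that is free of logarithms and holds for any square-integrable target.
- We separate the cost of predicting within the span of the features from the cost of knowing the kernel only through them.

**Notations.** The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide constants depending only on $r,\gamma,\alpha$. We write $A+\lambda$ for $A+\lambda I$, and $u\otimes u$ for the operator $f\mapsto\langle u,f\rangle u$.

## 2 The known exponent is exact for general bounded features

### 2.1 Setting

We observe $n$ i.i.d. copies of a pair $(X,Y)$, where $X$ has law $P_X$ and

$$Y=f^\star(X)+\epsilon,\qquad \mathbb E[\epsilon\mid X]=0,\qquad \mathbb E[\epsilon^2\mid X]\le1.$$

The excess risk of a predictor $f$ is $\|f-f^\star\|^2$, where the norm is that of $\mathcal H=L^2(P_X)$, assumed separable.

**Random features.** The features are the functions $\psi_w=\psi(\cdot,w)$, evaluated at random weights.

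**Assumption 1** (Bounded random features). *The map $\psi$ is measurable and $|\psi|\le1$. The weights $W_1,\dots,W_M$ are i.i.d. copies of $W\sim\nu$, independent of the observations.*

We set $L=\mathbb E[\psi_W\otimes\psi_W]$ and $L_M=\frac1M\sum_{j}\psi_{W_j}\otimes\psi_{W_j}$. The effective dimension is $N(t)=\mathrm{Tr}\big(L(L+t)^{-1}\big)$.

**Assumption 2** (Capacity). *For some $\gamma\in(0,1]$, $N(t)\le t^{-\gamma}$ for all $t\in(0,1]$.*

**Assumption 3** (Source). *For some $r\in[1/2,1]$, $f^\star=L^rg$ with $\|g\|\le1$.*

All constants in these assumptions are set to one. General constants reduce to this case when $\psi$ and $Y$ are multiplied by small factors.

**Estimators.** A *random features estimator* returns an element of $\mathrm{Span}(\psi_{W_1},\dots,\psi_{W_M})$. Its coefficients may be any measurable, possibly randomized, function of the observations and the weights. The rule may depend on $P_X$, on $\psi$ and on the exponents, but not on $\nu$: it sees the kernel only through the sampled features. This covers ridge regression, gradient methods, spectral filters and sparse regression, with any tuning.

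The minimax risk is

$$\mathcal R(n,M)=\sup_{P_X,\psi}\ \inf_{\hat f}\ \sup_{\nu,\ \mathrm{Law}(Y|X)}\ \mathbb E\|\hat f-f^\star\|^2,$$

where the suprema range over problems satisfying the assumptions. It is nonincreasing in $M$, since features can be ignored.

With $\Phi(x)=M^{-1/2}(\psi(x,W_j))_{j\le M}$, the ridge estimator is $\hat f_\lambda=\langle\hat\theta,\Phi\rangle$, where

$$\hat\theta=\arg\min_{\theta\in\mathbb R^M}\ \frac1n\sum_{i=1}^n\big(Y_i-\langle\theta,\Phi(X_i)\rangle\big)^2+\lambda\|\theta\|^2.$$

### 2.2 Theoretical analysis

**Theorem 2.1.** *Under Assumptions 1 to 3, let $b=(2r-1)(1-\gamma)$. For all $n,M\ge1$,*

$$\mathcal R(n,M)\asymp n^{-\frac{2r}{2r+\gamma}}+n^{-\frac b{b+\gamma}}M^{-\frac\gamma{b+\gamma}}+M^{-1-b}.\tag{4}$$

*The upper bound is attained by ridge regression.*

The first term is the rate of the full kernel method. The third is the squared distance from the target to the span of the features. For $r=1$, an upper bound of this order, up to logarithms, is known for mean embeddings (Chatalic et al., 2022). The second term mixes the two sample sizes, and it decides when the first one is reached.

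**Corollary 2.2.** *Let $M^\star(n)=n^{\frac{1+\gamma(2r-1)}{2r+\gamma}}$. If $M\ge M^\star(n)$, ridge regression has expected excess risk $\lesssim n^{-2r/(2r+\gamma)}$. If $M/M^\star(n)\to0$, then $n^{2r/(2r+\gamma)}\mathcal R(n,M)\to\infty$.*

Thus the exponent in (1) cannot be improved. For comparison, the Nyström method needs only $n^{1/(2r+\gamma)}\log n$ centers under the same source and capacity conditions (Rudi et al., 2015). For $r>1/2$, the two methods are polynomially separated in the worst case.

The second term of (4) has a simple origin. A smooth target is a weighted average of features. Suppose that each feature involved carries, besides the useful signal, a component along one of many weak directions. The coefficient of the target along such a direction then depends on the frequencies with which these features occur. It can be learned from the sampled features or from the labels, and both sources can be insufficient at once.

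This mechanism occurs with the most common features.

**Proposition 2.3.** *The lower bound in (4) remains true when $\psi$ is required to be a Fourier feature, $\psi(x,(\omega,\vartheta))=\eta\cos(\langle\omega,x\rangle+\vartheta)$, with $x,\omega\in\mathbb R^d$ and $\vartheta$ uniform on $[0,2\pi)$. Here $\eta$ is a constant, and $d$ depends on $(n,M)$.*

## 3 Extension to features with controlled leverage

### 3.1 The extended framework

The leverage of a feature at scale $t$ is $\ell_t(w)=\langle\psi_w,(L+t)^{-1}\psi_w\rangle$. Its mean is $N(t)$, and it never exceeds $1/t$. The compatibility condition of Rudi and Rosasco (2017) interpolates between these two values.

**Assumption 4** (Compatibility). *For some $\alpha\in[\gamma,1]$ and all $t\in(0,1]$, $\ell_t(W)\le t^{-\alpha}$ almost surely.*

We denote by $\mathcal R_\alpha(n,M)$ the minimax risk under Assumptions 1 to 4. Assumption 4 is automatic for $\alpha=1$, so Theorem 2.1 and Corollary 2.2 are the case $\alpha=1$ of the results below.

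### 3.2 Ridge generalization upper bound

**Theorem 3.1.** *Under Assumptions 1 and 4, let $f^\star\in\mathcal H$ be arbitrary. Let $\lambda\in(0,1]$ satisfy $M\lambda^\alpha\ge1$ and $n\lambda\ge1$. Put $h=(L+\lambda)^{-1}f^\star$ and*

$$V_\lambda=\mathbb E\big[\langle\psi_W,h\rangle^2\,\ell_\lambda(W)\big].$$

*Then, with a constant depending only on $\alpha$,*

$$\mathbb E\|\hat f_\lambda-f^\star\|^2\lesssim\lambda^2\|h\|^2+\frac{\lambda V_\lambda}{M}+\frac{N(\lambda)}n.\tag{5}$$

The first and last terms are the bias and the variance of kernel ridge regression. The middle term is the price of sampling. It is large when the features that represent the target also have high leverage. The same sampling error appears in the analysis of Rudi and Rosasco (2017), who control it by an interpolation inequality at the single scale $\lambda$. We use Assumption 4 at all scales, which lowers the exponent.

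### 3.3 Minimax risk and number of features

Set

$$s=2r-1,\qquad b=1-\alpha+\min(s,\alpha)\Big(1-\frac\gamma\alpha\Big),$$

and

$$T_1=n^{-\frac{2r}{2r+\gamma}},\qquad T_2=n^{-\frac b{b+\gamma}}M^{-\frac\gamma{b+\gamma}},\qquad T_3=M^{-1-\frac b\alpha}.$$

We call the exponents *critical* when $\gamma<\alpha=s<1$.

**Theorem 3.2.** *Under Assumptions 1 to 4, the following hold for all $n,M\ge1$.*

*(i) Ridge regression with*

$$\lambda=\max\Big\{M^{-1/\alpha},\ \min\big\{n^{-1/(2r+\gamma)},\,(M/n)^{1/(b+\gamma)}\big\}\Big\}$$

*has expected excess risk $\lesssim T_1+T_2+T_3$. In the critical case, this bound is multiplied by $\log(eM)$.*

*(ii) If $s\le\alpha$, or if $n\le M^{1+1/\alpha}$, then $\mathcal R_\alpha(n,M)\gtrsim T_1+T_2+T_3$.*

When $s>\alpha$ and $n>M^{1+1/\alpha}$, we do not identify the minimax risk. In this range there are far too few features to reach the rate $T_1$, so the number of features is still determined in every case.

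**Corollary 3.3.** *Let*

$$M^\star(n)=n^{\frac{\max\{\alpha+s\gamma/\alpha,\ \gamma+s\}}{2r+\gamma}},$$

*multiplied by $\log(en)$ in the critical case. If $M\ge M^\star(n)$, ridge regression with $\lambda=n^{-1/(2r+\gamma)}$ has expected excess risk $\lesssim T_1$. If $M/M^\star(n)\to0$, then $\mathcal R_\alpha(n,M)/T_1\to\infty$.*

The numerator of the exponent is smaller than the one in (2) by $s(1-\alpha)(1-\gamma/\alpha)$ when $s\le\alpha$, and by $(\alpha-\gamma)(1-s)$ when $s\ge\alpha$. As soon as $s>\alpha$, the count equals that of Defilippis et al. (2024), without their concentration assumptions.

**Illustration.** The table gives the exponent of $n$ in the number of features.

| $(r,\gamma,\alpha)$ | Sufficient by (1) or (2), up to $\log n$ | Necessary and sufficient |
|---|---|---|
| $(1/2,\,1,\,1)$ | $1/2$ | $1/2$ |
| $(1,\,1/2,\,1)$ | $3/5$ | $3/5$ |
| $(3/4,\,1/5,\,3/5)$ | $9/17\approx0.53$ | $23/51\approx0.45$ |
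| $(3/4,\,1/10,\,2/5)$ | $15/32\approx0.47$ | $3/8\approx0.38$ |

## 4 Beyond estimators that only see the features

A user who samples the features usually knows $\nu$, although the usual algorithms make no further use of it. Let $\mathcal R^{\mathrm{known}}_\alpha(n,M)$ be the minimax risk when the estimator may also depend on $\nu$, its output still lying in the span of the $M$ features.

**Proposition 4.1.** *If $s\le\alpha$ and the exponents are not critical, then $\mathcal R^{\mathrm{known}}_\alpha(n,M)\asymp T_1+T_3$.*

The term $T_2$ is therefore exactly the cost of knowing the kernel only through the features. For $(r,\gamma,\alpha)=(1,1/2,1)$, a span of $n^{8/15}$ features already contains a rate-optimal predictor, whereas $n^{3/5}$ features are needed to find one. The estimator behind Proposition 4.1 first solves the problem with more features and then projects the solution. It compresses the predictor but saves nothing in training.

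## 5 Conclusion

Treating random sampling as a ridge penalty, and applying this to the sampling error itself, gives sharp bounds for regression with random features. Together with matching lower bounds, they determine the number of features needed for the optimal rate, and show that ridge regression uses them optimally. These are worst-case statements in expectation, and the hard problems depend on $(n,M)$. The exact risk with very few features when $2r-1>\alpha$, and the dependence of the count on a high confidence level, remain to be determined.

## References

- H. Avron, M. Kapralov, C. Musco, C. Musco, A. Velingker and A. Zandieh. Random Fourier features for kernel ridge regression: approximation bounds and statistical guarantees. *ICML*, 2017.
- A. Ayme, C. Boyer, A. Dieuleveut and E. Scornet. Random features models: a way to study the success of naive imputation. arXiv:2402.03839, 2024.
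- F. Bach. On the equivalence between kernel quadrature rules and random feature expansions. *JMLR*, 2017.
- A. Caponnetto and E. De Vito. Optimal rates for the regularized least-squares algorithm. *Found. Comput. Math.*, 2007.
- L. Carratino, A. Rudi and L. Rosasco. Learning with SGD and random features. *NeurIPS*, 2018.
- A. Chatalic, N. Schreuder, A. Rudi and L. Rosasco. Nyström kernel mean embeddings. *ICML*, 2022.
- M. Cohen, Y. T. Lee, C. Musco, C. Musco, R. Peng and A. Sidford. Uniform sampling for matrix approximation. *ITCS*, 2015.
- L. Defilippis, B. Loureiro and T. Misiakiewicz. Dimension-free deterministic equivalents and scaling laws for random feature regression. *NeurIPS*, 2024.
- D. Krieg. Optimal Monte Carlo methods for $L^2$-approximation. *Constr. Approx.*, 2019.
- S. Lanthaler and N. Nelsen. Error bounds for learning with vector-valued random features. *NeurIPS*, 2023.
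- J. Li, Y. Liu and W. Wang. Optimal convergence for agnostic kernel learning with random features. *IEEE TNNLS*, 2023.
- Z. Li, J.-F. Ton, D. Oglic and D. Sejdinovic. Towards a unified analysis of random Fourier features. *JMLR*, 2021.
- J. Mourtada and L. Rosasco. An elementary analysis of ridge regression with random design. *C. R. Math.*, 2022.
- M. Nguyen and N. Mücke. Random feature approximation for general spectral methods. Preprint, 2023.
- G. Pisier. Remarques sur un résultat non publié de B. Maurey. *Séminaire d'analyse fonctionnelle*, 1981.
- A. Rahimi and B. Recht. Random features for large-scale kernel machines. *NeurIPS*, 2007.
- A. Rudi, R. Camoriano and L. Rosasco. Less is more: Nyström computational regularization. *NeurIPS*, 2015.
- A. Rudi and L. Rosasco. Generalization properties of learning with random features. *NeurIPS*, 2017.
- A. Tsybakov. *Introduction to Nonparametric Estimation*. Springer, 2009.
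- C. Wang and X. Feng. Optimal kernel quantile learning with random features. *ICML*, 2024.
- G. Yehudai and O. Shamir. On the power and limitations of random features for understanding neural networks. *NeurIPS*, 2019.

## A Notations

For a positive operator $A$, we write $\|f\|_A^2=\langle f,Af\rangle$. The proofs use three scales.

| Scale | Definition | Property |
|---|---|---|
| $\lambda_0$ | $M^{-1/\alpha}$ | $T_3=\lambda_0^b/M$ |
| $\lambda_1$ | $n^{-1/(2r+\gamma)}$ | $T_1=\lambda_1^{2r}=\lambda_1^{-\gamma}/n$ |
| $\lambda_2$ | $(M/n)^{1/(b+\gamma)}$ | $T_2=\lambda_2^b/M=\lambda_2^{-\gamma}/n$ |

The definition of $b$ gives $b\ge0$ and $1\le\alpha+b\le2r$. It also gives $2r-b=\max\{\alpha+s\gamma/\alpha,\ \gamma+s\}$.

## B Preliminary results - random operators

In this appendix, $u,u_1,u_2,\dots$ are i.i.d. vectors of a separable Hilbert space with $\|u\|\le1$. We set $\Sigma=\mathbb E[u\otimes u]$ and $\Sigma_m=\frac1m\sum_{j\le m}u_j\otimes u_j$.

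The first lemma is (3). Its proof is that of Ayme et al. (2024, Theorem 3.2), in operator form.

**Lemma B.1.** *For $\lambda>0$ and $\lambda'=\lambda+1/m$, we have $\mathbb E(\Sigma_m+\lambda)^{-1}\preceq\frac{\lambda'}\lambda(\Sigma+\lambda')^{-1}$.*

*Proof.* For every $f$,

$$\lambda\|f\|^2_{(\Sigma_m+\lambda)^{-1}}=\min_{\theta\in\mathbb R^m}\Big\|f-\frac1m\sum_j\theta_ju_j\Big\|^2+\frac\lambda m\sum_j\theta_j^2.$$

Take $\theta_j=\langle u_j,h\rangle$ with $h=(\Sigma+\lambda')^{-1}f$. The average $\frac1m\sum_j\theta_ju_j$ has mean $\Sigma h=f-\lambda'h$ and total variance at most $\|h\|_\Sigma^2/m$. The expectation of the right-hand side is thus at most

$$\lambda'^2\|h\|^2+\lambda'\|h\|_\Sigma^2=\lambda'\|f\|^2_{(\Sigma+\lambda')^{-1}}.\qquad\square$$

For the next two lemmas, suppose that for some $\alpha\in(0,1]$ and all $t\in(0,1]$,

$$\|u\|^2_{(\Sigma+t)^{-1}}\le t^{-\alpha}\quad\text{almost surely}.\tag{6}$$

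Since $\|u\|\le1$, this bound extends to $t\ge1$, and it always holds with $\alpha=1$.

**Lemma B.2.** *Under (6), there is a constant $C_\alpha\ge1$ such that $\mathbb E(\Sigma_m+\lambda)^{-1}\preceq C_\alpha(\Sigma+\lambda)^{-1}$ whenever $m\lambda^\alpha\ge1/3$.*

*Proof.* For $\alpha=1$, Lemma B.1 gives $C_1=4$. In general, let $B=2^{1/\alpha}$.

**(First step) Powers of two.** We claim that, if $m$ is a power of two and $m\lambda^\alpha\ge8B$, then

$$\mathbb E(\Sigma_m+\lambda)^{-1}\preceq8(\Sigma+\lambda)^{-1}.\tag{7}$$

We argue by induction on the least integer $k\ge0$ with $B^k\lambda\ge1$. If $\lambda\ge1$, then $\Sigma\preceq I$ gives

$$(\Sigma_m+\lambda)^{-1}\preceq\lambda^{-1}I\preceq2(\Sigma+\lambda)^{-1}.\tag{8}$$

If $\lambda<1$, then $m\ge2$. Write $\Sigma_m=(\Sigma'+\Sigma'')/2$, where $\Sigma'$ and $\Sigma''$ are the empirical operators of the two halves of the sample. Then

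$$(\Sigma_m+\lambda)^{-1}\preceq2(\Sigma'+\lambda)^{-1},\qquad(\Sigma_m+\lambda)^{-1}\preceq2B(\Sigma''+B\lambda)^{-1}.$$

Fix $f$, and put $h=(\Sigma+\lambda)^{-1}f$ and $\xi=(\Sigma-\Sigma')h$. As $f=(\Sigma'+\lambda)h+\xi$,

$$\|f\|^2_{(\Sigma_m+\lambda)^{-1}}\le4\|h\|^2_{\Sigma'+\lambda}+4B\|\xi\|^2_{(\Sigma''+B\lambda)^{-1}}.$$

The first term has expectation $4\|f\|^2_{(\Sigma+\lambda)^{-1}}$.

For the second term, $(m/2)(B\lambda)^\alpha=m\lambda^\alpha$, so the induction hypothesis applies to $\Sigma''$ at scale $B\lambda$. The vector $\xi$ is independent of $\Sigma''$, and it is a centered average of $m/2$ i.i.d. terms. Using (6),

$$4B\,\mathbb E\|\xi\|^2_{(\Sigma''+B\lambda)^{-1}}\le32B\cdot\frac2m\,\mathbb E\big[\langle u,h\rangle^2\|u\|^2_{(\Sigma+B\lambda)^{-1}}\big]\le\frac{32B}{m\lambda^\alpha}\|h\|_\Sigma^2\le4\|f\|^2_{(\Sigma+\lambda)^{-1}}.$$

This proves (7).

**(Second step) General case.** Let $m'>m/2$ be the largest power of two not exceeding $m$, and let $D=(48B)^{1/\alpha}$. Then $m'(D\lambda)^\alpha\ge8B$ and $\Sigma_m+\lambda\succeq(\Sigma_{m'}+D\lambda)/(2D)$. Applying (7) at scale $D\lambda$ gives the result with $C_\alpha=16D$. $\square$

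The last lemma allows the vector to depend on the sample.

**Lemma B.3.** *Under (6), let $(u_j,\xi_j)_{j\le m}$ be i.i.d. pairs, with $\xi_1$ centered and square-integrable. Let $\bar\xi=\frac1m\sum_j\xi_j$. If $m\lambda^\alpha\ge1$, then*

$$\mathbb E\|\bar\xi\|^2_{(\Sigma_m+\lambda)^{-1}}\le\frac{6C_\alpha}m\,\mathbb E\|\xi_1\|^2_{(\Sigma+\lambda)^{-1}}.$$

*Proof.* If $m=1$, then $\lambda\ge1$ and (8) applies. Otherwise, split the indices into two sets $I_1,I_2$ of sizes at least $m/3$. Write $\bar\xi=\zeta_1+\zeta_2$ with $\zeta_i=\frac1m\sum_{j\in I_i}\xi_j$.

Let $\Sigma''$ be the empirical operator of $I_2$. It is independent of $\zeta_1$, and $\Sigma_m+\lambda\succeq(\Sigma''+\lambda)/3$. By Lemma B.2,

$$\mathbb E\|\zeta_1\|^2_{(\Sigma_m+\lambda)^{-1}}\le3C_\alpha\,\mathbb E\|\zeta_1\|^2_{(\Sigma+\lambda)^{-1}}=\frac{3C_\alpha|I_1|}{m^2}\,\mathbb E\|\xi_1\|^2_{(\Sigma+\lambda)^{-1}}.$$

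The same holds for $\zeta_2$, with $|I_2|$ in place of $|I_1|$. We conclude with $\|\zeta_1+\zeta_2\|^2\le2\|\zeta_1\|^2+2\|\zeta_2\|^2$. $\square$

## C Proof of the upper bounds

### C.1 Proof of Theorem 3.1

Let $f_\lambda=L_M(L_M+\lambda)^{-1}f^\star$. This is the population ridge predictor on the sampled features, and it belongs to their span.

**(First step) Error due to the features.** From $f^\star=(L_M+\lambda)h+(L-L_M)h$, we get

$$f^\star-f_\lambda=\lambda(L_M+\lambda)^{-1}f^\star=\lambda h+\lambda(L_M+\lambda)^{-1}(L-L_M)h.$$

The squared norm of the last term is at most $\lambda\|(L-L_M)h\|^2_{(L_M+\lambda)^{-1}}$. Apply Lemma B.3 with $u_j=\psi_{W_j}$ and $\xi_j=Lh-\langle\psi_{W_j},h\rangle\psi_{W_j}$. Bounding a variance by a second moment, we obtain

$$\mathbb E\|f^\star-f_\lambda\|^2\le2\lambda^2\|h\|^2+12C_\alpha\frac{\lambda V_\lambda}M.\tag{9}$$

**(Second step) Error due to the observations.** In this step we condition on the weights. Let $u_i=\Phi(X_i)$, so that $\|u_i\|\le1$, and use the notation of Appendix B with $\alpha=1$. We have $f_\lambda=\langle\theta_\lambda,\Phi\rangle$ with $\theta_\lambda=(\Sigma+\lambda)^{-1}\mathbb E[Y\Phi(X)]$. The vectors

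$$\xi_i=(Y_i-f_\lambda(X_i))u_i-\lambda\theta_\lambda$$

are centered. Put $v=\mathbb E\|\xi_1\|^2_{(\Sigma+\lambda)^{-1}}$.

Introduce an additional independent observation, of index $n+1$, and define

$$S_n=n(\Sigma_n+\lambda),\qquad S=S_n+u_{n+1}u_{n+1}^\top,\qquad Z_n=\sum_{i\le n}\xi_i,\qquad Z=Z_n+\xi_{n+1}.$$

Then $\hat\theta-\theta_\lambda=S_n^{-1}Z_n$. By the Sherman-Morrison formula, $S_n^{-1}u_{n+1}=(1+q)S^{-1}u_{n+1}$, where $q=\|u_{n+1}\|^2_{S_n^{-1}}\le1/(n\lambda)\le1$. Hence

$$\mathbb E\|\hat f_\lambda-f_\lambda\|^2=\mathbb E\langle u_{n+1},S_n^{-1}Z_n\rangle^2\le8\,\mathbb E\langle u_{n+1},S^{-1}Z\rangle^2+8\,\mathbb E\langle u_{n+1},S^{-1}\xi_{n+1}\rangle^2.$$

Both $S$ and $Z$ are symmetric in the $n+1$ observations. Moreover, $\sum_{i\le n+1}u_iu_i^\top\preceq S$ and $S\succeq n(\Sigma_{n+1}+\lambda)$. Exchangeability and Lemma B.3 therefore give

$$\mathbb E\langle u_{n+1},S^{-1}Z\rangle^2\le\frac{\mathbb E\|Z\|^2_{S^{-1}}}{n+1}\le\frac{n+1}n\,\mathbb E\Big\|\frac Z{n+1}\Big\|^2_{(\Sigma_{n+1}+\lambda)^{-1}}\le\frac{6C_1v}n.$$

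For the other term, use the Cauchy-Schwarz inequality, the bounds $\|u_{n+1}\|_{S^{-1}}\le1$ and $S\succeq S_n$, and Lemma B.2:

$$\mathbb E\langle u_{n+1},S^{-1}\xi_{n+1}\rangle^2\le\mathbb E\|\xi_{n+1}\|^2_{S_n^{-1}}\le\frac{C_1v}n.$$

Finally, the assumptions on the noise give

$$v\le\mathbb E\big[(Y_1-f_\lambda(X_1))^2\|u_1\|^2_{(\Sigma+\lambda)^{-1}}\big]\le N_M+\frac{\|f^\star-f_\lambda\|^2}\lambda.$$

Here $N_M=\mathrm{Tr}(\Sigma(\Sigma+\lambda)^{-1})=\mathrm{Tr}(L_M(L_M+\lambda)^{-1})$, because $\Sigma$ and $L_M$ have the same nonzero eigenvalues. Since $n\lambda\ge1$, we have shown that

$$\mathbb E\big[\|\hat f_\lambda-f_\lambda\|^2\ \big|\ W_1,\dots,W_M\big]\le56C_1\Big(\frac{N_M}n+\|f^\star-f_\lambda\|^2\Big).\tag{10}$$

**(Third step) Conclusion.** Operator convexity of the inverse gives $\mathbb E(L_M+\lambda)^{-1}\succeq(L+\lambda)^{-1}$. Equivalently, $\mathbb E[L_M(L_M+\lambda)^{-1}]\preceq L(L+\lambda)^{-1}$, so $\mathbb EN_M\le N(\lambda)$. Combining (9) and (10) proves (5). $\square$

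### C.2 Control of the sampling term

**Lemma C.1.** *Under Assumptions 1 to 4, for $\lambda\in(0,1]$, we have $\lambda^2\|h\|^2\le\lambda^{2r}$ and $\lambda V_\lambda\lesssim\lambda^b$. In the critical case, the second bound is multiplied by $\log(e/\lambda)$.*

*Proof.* We have $h=L^r(L+\lambda)^{-1}g$. The first claim follows from $\lambda t^r/(t+\lambda)\le\lambda^r$.

For the second claim, let $\mu=\lambda^{1-\gamma/\alpha}\le1$, so that $\lambda^{-\alpha}\mu^\alpha=\lambda^{-\gamma}$. Split $h=h_-+h_+$ according to whether the eigenvalues of $L$ are at most $\mu$ or larger than $\mu$.

**Small eigenvalues.** Since $t^{2r+1}/(t+\lambda)^2\le t^s$, we have $\mathbb E\langle\psi_W,h_-\rangle^2=\|h_-\|_L^2\le\mu^s$. By Assumption 4,

$$\mathbb E\big[\langle\psi_W,h_-\rangle^2\ell_\lambda(W)\big]\le\lambda^{-\alpha}\mu^s.$$

**Large eigenvalues.** By the Cauchy-Schwarz inequality,

$$\langle\psi_W,h_+\rangle^2\le\langle\psi_W,L^{s-1}\mathbf 1_{L>\mu}\psi_W\rangle.$$

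Let $t_k=2^k\mu$. For $t\in(t_k,2t_k]$, we have $t^{s-1}\le3t_k^s/(t+t_k)$. The spectrum of $L$ lies in $[0,1]$, so Assumption 4 gives, almost surely,

$$\langle\psi_W,h_+\rangle^2\le3\sum_{k\ge0:\ t_k<1}t_k^s\,\ell_{t_k}(W)\le3\sum_{k\ge0:\ t_k<1}t_k^{s-\alpha}.$$

This bound is

- $\lesssim\mu^{s-\alpha}$ if $s<\alpha$;
- $\lesssim1$ if $s>\alpha$;
- $\lesssim\log(e/\lambda)$ if $s=\alpha$.

If $\alpha=\gamma$, the sum is empty. If $s=1$, we have directly $\langle\psi_W,h_+\rangle^2\le\|\psi_W\|^2\le1$. So the logarithm is needed only in the critical case.

**Conclusion.** Use $\mathbb E\ell_\lambda(W)=N(\lambda)\le\lambda^{-\alpha}\mu^\alpha$. Outside the critical case, the two contributions give

$$V_\lambda\lesssim\lambda^{-\alpha}\mu^{\min(s,\alpha)}=\lambda^{b-1}.$$

In the critical case, the same bound holds with the factor $\log(e/\lambda)$. $\square$

### C.3 Proof of Theorem 3.2 (i)

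The prescribed penalty is $\lambda=\max\{\lambda_0,\min(\lambda_1,\lambda_2)\}\le1$, and $M\lambda^\alpha\ge1$.

We check that $n\lambda\ge1$. This is clear if $\lambda\ge\lambda_1$. Otherwise $\lambda\ge\lambda_2$, so $n\lambda^{\alpha+b+\gamma}\ge M\lambda^\alpha\ge1$, and we conclude with $\alpha+b+\gamma\ge1$.

Theorem 3.1 and Lemma C.1 now bound the risk by a constant times

$$\lambda^{2r}+\frac{\lambda^b}M+\frac{\lambda^{-\gamma}}n.\tag{11}$$

The sum of the first two terms is nondecreasing in $\lambda$. It is at most $T_1+T_2$ at $\min(\lambda_1,\lambda_2)$, and at most $2T_3$ at $\lambda_0$ because $2r\ge\alpha+b$. The last term is at most $\max(T_1,T_2)$. In the critical case, the additional factor is $\log(e/\lambda)\lesssim\log(eM)$. $\square$

## D Proof of the lower bounds

### D.1 Preliminaries

Throughout, the noise is standard Gaussian and independent of $X$.

It suffices to construct problems that satisfy Assumptions 1 to 4 up to constant factors. Indeed, replacing $\psi$ by $\eta\psi$ changes $N(t)$ into $N(t/\eta^2)$ and $\ell_t$ into $\ell_{t/\eta^2}$. For $t\ge1$, these functions are $\lesssim1/t$, so the power bounds hold at all scales. Multiplying $\psi$ and $f^\star$ by small constants therefore restores the assumptions. This does not increase the divergences below, and it changes the lower bounds only by constant factors.

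We use the following form of Assouad's lemma.

**Lemma D.1.** *Consider problems indexed by $\tau\in\{-1,1\}^K$, with targets $f_\tau=f_0+\beta\sum_k\tau_kx_k$, where $x_1,\dots,x_K$ are orthonormal and $f_0$ is fixed. Suppose that changing one sign changes the joint law of the weights and observations by at most $\kappa$ in Kullback-Leibler divergence. Then every estimator satisfies*

$$\max_\tau\mathbb E_\tau\|\hat f-f_\tau\|^2\ge\tfrac14e^{-\kappa}K\beta^2.$$

*Proof.* Estimate $\tau_k$ by the sign of $\langle\hat f-f_0,x_k\rangle$. Each wrong sign contributes at least $\beta^2$ to the loss. For any laws $P,Q$, we have $\int\min(dP,dQ)\ge\frac12e^{-\mathrm{KL}(P\|Q)}$ (Tsybakov, 2009, Lemma 2.6). So, for uniform $\tau$, each sign is wrong with probability at least $e^{-\kappa}/4$. $\square$

### D.2 A family of hard problems

Let $\bar\alpha=\alpha$ if $s\le\alpha$, and $\bar\alpha=\gamma$ otherwise. In both cases,

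$$\bar\alpha+b=1+s(1-\gamma/\bar\alpha).$$

For an integer $K\ge1$, set

$$z=K^{-1/\gamma},\qquad p=z^{\bar\alpha-\gamma},\qquad\mu=p^{1/\bar\alpha},\qquad a^2=\mu/p,\qquad c^2=z^{1-\bar\alpha}.$$

These numbers lie in $(0,1]$. They satisfy $pc^2/K=z$ and $p/K=z^{\bar\alpha}$.

Let $X$ be uniform on $\{-1,1\}^{K+1}$, and view the coordinates $x_0,\dots,x_K$ as orthonormal functions. Fix $\delta\in[0,1/2]$ and $\tau\in\{-1,1\}^K$. The random feature equals

$$a x_0\pm c x_k\quad\text{with probability}\quad\frac{p(1\pm\delta\tau_k)}{2K},\qquad k=1,\dots,K,$$

and equals $0$ with probability $1-p$. The set of possible features does not depend on $\tau$; only their probabilities do.

**Lemma D.2.** *These features satisfy Assumptions 1, 2 and 4 up to constants. The target $f_\tau=\mu^{r-1}Lx_0$ satisfies Assumption 3, and*

$$f_\tau=\mu^rx_0+\beta\sum_k\tau_kx_k,\qquad K\beta^2=\delta^2z^{\bar\alpha+b}.$$

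*The divergence in Lemma D.1 is at most $4Mz^{\bar\alpha}\delta^2+2n\beta^2$.*

*Proof.* Clearly $|\psi|\le2$. For $\delta=0$, the integral operator is

$$L_0=\mu\,x_0\otimes x_0+z\sum_{k\ge1}x_k\otimes x_k.$$

In general, $\frac12L_0\preceq L\preceq\frac32L_0$. We use the inequality $y/(y+t)\le(y/t)^\theta$, valid for $y,t>0$ and $\theta\in[0,1]$. It gives

$$N(t)\le\tfrac32(\mu^\gamma+Kz^\gamma)t^{-\gamma}\le3t^{-\gamma},$$

$$\ell_t(W)\le2\Big(\frac{a^2}{\mu+t}+\frac{c^2}{z+t}\Big)\le2\Big(\frac{\mu^{\bar\alpha}}p+c^2z^{\bar\alpha-1}\Big)t^{-\bar\alpha}=4t^{-\bar\alpha}.$$

As $\bar\alpha\le\alpha$, Assumption 4 follows up to a constant.

Next, $f_\tau=L^rg$ with $g=\mu^{r-1}L^{1-r}x_0$. We have $2-2r\in[0,1]$ and $\langle x_0,Lx_0\rangle=\mu$. Jensen's inequality for the spectral measure of $x_0$ gives

$$\|g\|^2=\mu^{2r-2}\langle x_0,L^{2-2r}x_0\rangle\le1.$$

A direct computation yields $Lx_0=\mu x_0+\frac{pac\delta}K\sum_k\tau_kx_k$. Hence $\beta=\mu^{r-1}pac\delta/K$, and $K\beta^2=\mu^sz\delta^2=\delta^2z^{\bar\alpha+b}$.

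Finally, changing one sign changes the law of one weight by a divergence of

$$\frac pK\,\delta\log\frac{1+\delta}{1-\delta}\le4z^{\bar\alpha}\delta^2,$$

and the law of one observation by $2\beta^2$. The weights and observations are independent, so these divergences add. $\square$

### D.3 Proof of Theorem 3.2 (ii)

**First term.** Take $\delta=0$ and $K=\lceil\lambda_1^{-\gamma}\rceil$, so that $z\le\lambda_1$ and $z\asymp\lambda_1$. Here $\nu$ is fixed and $L=L_0$. Instead of the targets of Lemma D.2, use $f_\tau=\beta\sum_k\tau_kx_k$ with $K\beta^2=z^{2r}$. They satisfy Assumption 3, and $n\beta^2=nz^{2r+\gamma}\le1$. Lemma D.1 gives $\mathcal R_\alpha\gtrsim z^{2r}\gtrsim T_1$.

**Third term, when $s\le\alpha$.** Take $\delta=1/2$, any fixed $\tau$, and $K=\lceil(2M)^{\gamma/\alpha}\rceil$. For each $k\ge1$, the probability that some sampled feature involves $x_k$ is at most $Mp/K=Mz^\alpha\le1/2$. When none does, the span of the features is orthogonal to $x_k$. The expected squared distance from $f_\tau$ to the span is therefore at least

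$$K\beta^2/2=z^{\alpha+b}/8\gtrsim T_3.$$

**Second term, when $\lambda_0\le\lambda_2\le1$.** Take $K=\lfloor\lambda_2^{-\gamma}\rfloor$, so that $\lambda_2\le z\le2^{1/\gamma}\lambda_2$. Then $Mz^{\bar\alpha}\ge Mz^\alpha\ge1$, and we may choose

$$\delta^2=\frac1{4Mz^{\bar\alpha}}\le\frac14.$$

By Lemma D.2, $K\beta^2=z^b/(4M)$ and $n\beta^2=nz^{b+\gamma}/(4M)\lesssim1$. The divergence is thus bounded by a constant. Lemma D.1 gives $\mathcal R_\alpha\gtrsim z^b/M\gtrsim T_2$.

**Conclusion.** If $\lambda_2>1$, then $T_2\le1/n\le T_1$. If $\lambda_2<\lambda_0$, then $T_2\le T_3$. This completes the case $s\le\alpha$.

If $s>\alpha$, then $b+\gamma=1$. The condition $n\le M^{1+1/\alpha}$ then means $\lambda_2\ge\lambda_0$, which implies $T_3\le T_2$. The bounds for the first two terms suffice. $\square$

### D.4 Proof of Proposition 2.3

Here $\bar\alpha=\alpha=1$ and $a=c=1$. Let $e_0,\dots,e_K$ be the canonical basis of $\mathbb R^{K+1}$. Draw $\omega=\frac\pi4(e_0\pm e_k)$ with probability $p(1\pm\delta\tau_k)/(2K)$, and $\omega=0$ otherwise. Before rescaling, take $\psi=\sqrt8\cos(\langle\omega,x\rangle+\vartheta)$.

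On the cube, for $\omega\ne0$,

$$2\sin\langle\omega,x\rangle=x_0\pm x_k,\qquad2\cos\langle\omega,x\rangle=1\mp x_0x_k.$$

After averaging over $\vartheta$, the integral operator is the direct sum of two blocks. The block acting on odd functions is the operator of Section D.2. The block acting on even functions is at most

$$4\,\mathbf 1\otimes\mathbf 1+2z\sum_{k\ge1}(x_0x_k)\otimes(x_0x_k),$$

so it adds at most $6t^{-\gamma}$ to $N(t)$.

The targets, their source condition and the divergences are unchanged. A feature whose frequency does not involve $e_k$ is still orthogonal to $x_k$. Section D.3 therefore applies as it stands. $\square$

### D.5 The critical case

**Lemma D.3.** *Suppose that $\gamma<\alpha=s<1$. Let $K\ge1$ and $z=K^{-1/\gamma}$. There is an integer $J\asymp\log(eK)$ such that $M\ge\max(z^{-\alpha},nzJ)$ implies*

$$\mathcal R_\alpha(n,M)\gtrsim\frac{Jz^{1-\gamma}}M.$$

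*Proof.* Keep $p,\mu,c$ from Section D.2, with $\bar\alpha=\alpha$. Let $J=1+\lfloor\log_2(1/\mu)\rfloor$, and let $t_j=2^j\mu\le1$ for $0\le j<J$. Since $\gamma<\alpha$, we have $J\asymp\log(eK)$.

Replace the coordinate $x_0$ by independent signs $y_0,\dots,y_{J-1}$, and put $v=\sum_jt_j^{(1-\alpha)/2}y_j$. The random feature equals

- $v\pm cx_k$ with probability $p(1\pm\delta\tau_k)/(4K)$, for $1\le k\le K$;
- $t_j^{(1-\alpha)/2}y_j$ with probability $\frac12(1-2^{-\alpha})t_j^\alpha$, for $0\le j<J$;
- $0$ with the remaining probability.

Each of the first two groups has total probability at most $1/2$. Since $\alpha<1$, geometric summation gives $|\psi|\lesssim1$.

Let

$$L_0=\sum_jt_j\,y_j\otimes y_j+z\sum_kx_k\otimes x_k.$$

By the Cauchy-Schwarz inequality, $p\,v\otimes v\preceq p\big(\sum_jt_j^{-\alpha}\big)L_0$, and $p\sum_jt_j^{-\alpha}\lesssim p\mu^{-\alpha}=1$. Hence $L$ lies between two constant multiples of $L_0$. It follows that

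$$N(t)\lesssim\Big(1+\sum_jt_j^\gamma\Big)t^{-\gamma}\lesssim t^{-\gamma},\qquad\ell_t(W)\lesssim\sum_j\frac{t_j^{1-\alpha}}{t_j+t}+\frac{c^2}{z+t}\lesssim t^{-\alpha}.$$

The last bound is obtained by summing separately over $t_j\le t$ and $t_j>t$.

Take $f_\tau=Lh_0$ with $h_0=J^{-1/2}\sum_jt_j^{r-1}y_j$. The map $A\mapsto A^{2-2r}$ is operator monotone, so

$$\|L^{1-r}h_0\|^2\lesssim\langle h_0,L_0^{2-2r}h_0\rangle=1.$$

Thus Assumption 3 holds up to a constant.

As $s=\alpha$, we have $\langle v,h_0\rangle=\sqrt J$. Therefore $f_\tau=f_0+\beta\sum_k\tau_kx_k$, where $f_0$ does not depend on $\tau$ and $\beta=pc\delta\sqrt J/(2K)$. Choose $\delta^2=1/(4Mz^\alpha)\le1/4$. Then $\beta^2=Jz/(16M)$, and the divergence is at most

$$4Mz^\alpha\delta^2+2n\beta^2\le2.$$

Lemma D.1 gives the lower bound $K\beta^2\asymp Jz^{1-\gamma}/M$. $\square$

## E Proof of Corollary 3.3 and Proposition 4.1

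**Proof of Corollary 3.3.** Let $M_0=\lambda_1^{-(2r-b)}$. This is $M^\star(n)$ without its possible logarithmic factor.

*Sufficiency.* If $M\ge M_0$, then $M\lambda_1^\alpha\ge1$, because $2r-b\ge\alpha$. The three terms of (11) are at most $T_1$ at $\lambda=\lambda_1$. In the critical case, the factor $\log(e/\lambda_1)$ in the middle term is absorbed when $M\ge M_0\log(en)$.

*Necessity outside the critical case.* We have

$$T_2/T_1=(M_0/M)^{\gamma/(b+\gamma)}.$$

For $s\le\alpha$, Theorem 3.2 (ii) gives the claim. For $s>\alpha$, first increase $M$ to $\max(M,\lceil n^{\alpha/(1+\alpha)}\rceil)$, which can only decrease the minimax risk. The new value satisfies the condition of Theorem 3.2 (ii). It is still $o(M_0)$, since $M_0=n^{(s+\gamma)/(1+s+\gamma)}$ and $s+\gamma>\alpha$.

*Necessity in the critical case.* Here $2r=1+\alpha$ and $M_0=n\lambda_1$. Fix $A\ge1$. In Lemma D.3, take $K=\lceil A\lambda_1^{-\gamma}\rceil$, and let $M_A=\lceil nzJ\rceil$.

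For fixed $A$, the scale $z$ is of order $\lambda_1$, and $J$ is of order $\log n$. So $M_A$ is of order $M_0\log n$. Also $nz^{1+\alpha}\to\infty$, so $M_A\ge z^{-\alpha}$ for large $n$. Lemma D.3 then gives

$$\mathcal R_\alpha(n,M_A)\gtrsim K/n\ge A\,T_1,$$

with a constant independent of $A$. If $M=o(M_0\log n)$, then $M\le M_A$ for large $n$. Since $A$ is arbitrary, the claim follows by monotonicity in $M$. $\square$

**Proof of Proposition 4.1.** The lower bounds $T_1$ and $T_3$ in Section D.3 each use a fixed $\nu$, so they remain valid when $\nu$ is known.

For the upper bound, draw $n\ge M^\star(n)$ auxiliary features from $\nu$, and fit ridge regression on them. By Corollary 3.3, the resulting predictor $\tilde f$ has risk $\lesssim T_1$. Let $\Pi$ be the orthogonal projection in $\mathcal H$ onto the span of the original $M$ features, and return $\Pi\tilde f$. Then

$$\|\Pi\tilde f-f^\star\|^2\le\|\tilde f-f^\star\|^2+\|(I-\Pi)f^\star\|^2.$$

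The last term is at most $\|f^\star-f_{\lambda_0}\|^2$. By (9) and Lemma C.1, its expectation is $\lesssim\lambda_0^{2r}+\lambda_0^b/M\le2T_3$. $\square$
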